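\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ue}{u^{\varepsilon}}
\newcommand{\We}{W^{\varepsilon}}
\newcommand{\Te}{\mathcal T_{\varepsilon}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\bD}{\mathbf D}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Homogenization of scalar conservation laws with ill-prepared data}
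\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the entropy solutions of $\p_t\ue+\dv_x[A(x/\e,\ue)]=0$, with $A$ periodic in its first variable, without assuming that the initial profile solves the cell problem. We show that $\ue$ is strongly approximated by a profile which is almost periodic in $t/\e$ if and only if the initial profile has precompact orbits under the cell evolution, and we identify this profile as the unique solution of a limit problem. The condition is automatic for non-degenerate fluxes in any dimension, and for all fluxes in dimension one. Genuine nonlinearity alone does not remove the oscillations in time. Finally, we construct a smooth divergence-free flux and smooth data, in dimension seven, for which $\ue$ has no limit even in the sense of distributions.
\end{abstract}

\section{Introduction}

The subject of this paper is the limit $\e\to0$ for the entropy solutions of
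\begin{equation}\label{eq:main}
\p_t\ue+\dv_x\left[A\left(\frac x\e,\ue\right)\right]=0,\quad t>0,\ x\in\R^N,\qquad \ue(t=0)=u_0^\e ,
\end{equation}
where typically $u_0^\e(x)=u_0(x,x/\e)$. We write $\T=\R/\Z$ and $Y=\T^N$, and we assume throughout that $A\in W^{2,\infty}_{\loc}(Y\times\R;\R^N)$.

For general fluxes in several dimensions, the reference result is due to Dalibard \cite{Dal}, following work of E \cite{E} on fluxes of the form $b(y)g(\xi)$. She assumes that the data are \emph{well-prepared}, which means that $u_0(x,\cdot)$ is an entropy solution of the cell problem
\begin{equation}\label{eq:cell}
\dv_yA(y,w(y))=0
\end{equation}
for almost every $x$, and that they lie between two solutions of \eqref{eq:cell}. She proves that $\ue$ then has a strong two-scale limit $u(t,x,y)$, characterized by a kinetic problem. In \cite[Remark 3]{Dal} she raises the question of ill-prepared data, and states the conjecture that under a strong nonlinearity assumption the solution \emph{re-prepares} itself, that is, relaxes to a profile solving \eqref{eq:cell}.

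The results we know on ill-prepared data rely on a particular structure. They concern fluxes independent of $y$ \cite{EE,DV,Pan17}, one-dimensional equations with an oscillating source \cite{ES,TT,AS}, linear equations \cite{E,DalLin}, or equations with a viscosity of order $\e$ \cite{DalLayer}. For recent work on linear fluxes and on oscillations of small amplitude, see \cite{LLM} and \cite{CHJ} respectively.

Here we treat ill-prepared data for general fluxes. We find the exact condition under which there is a strong limit, or more generally a profile which is almost periodic in the fast time $t/\e$. We show that this condition always holds when the flux is non-degenerate. We also show that a homogenization theorem valid for all fluxes and all data cannot exist. We first describe the limit problem, and then state these results.

\subsection{The cell evolution and the limit problem}

As in \cite{Dal}, we fix two bounded entropy solutions $u_1\le u_2$ of \eqref{eq:cell} and work between them. When $\dv_yA=0$, any two constants can be used. Let
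\[
X=\{w\in L^\infty(Y):u_1\le w\le u_2\},\qquad d(w,k)=\|w-k\|_{L^1(Y)} .
\]
This is a complete separable metric space. We set $a=\p_\xi A$, and we let $L$ be a bound for $|a(y,\xi)|$ when $u_1(y)\le\xi\le u_2(y)$.

We use the following facts from Kruzhkov's theory \cite{Kru}. Data between $u_1(x/\e)$ and $u_2(x/\e)$ give a unique entropy solution of \eqref{eq:main}. It belongs to $C([0,\infty);L^1_\loc)$, obeys the same bounds, and depends monotonically on the data. Any two such solutions satisfy
\begin{equation}\label{eq:kato}
\p_t|u-v|+\dv_x\left[\sgn(u-v)\big(A(x/\e,u)-A(x/\e,v)\big)\right]\le0 .
\end{equation}
In particular, the \emph{cell evolution}
\begin{equation}\label{eq:cellevol}
\p_\tau w+\dv_yA(y,w)=0,\qquad \tau>0,\ y\in Y,
\end{equation}
defines a continuous semigroup $S(\tau)$ of contractions (that is, $1$-Lipschitz maps) of $X$, which preserves order and mean values. We introduce three sets $\cE\subset\cR\subset\cC\subset X$:
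\begin{itemize}
\item $\cC$ consists of the $w$ whose orbit $\{S(\tau)w:\tau\ge0\}$ is precompact in $X$;
\item $\cR$ consists of the \emph{recurrent} states, namely the $w\in\cC$ with $S(\tau_n)w\to w$ for some $\tau_n\to\infty$;
\item $\cE$ consists of the stationary states, namely the entropy solutions of \eqref{eq:cell} in $X$.
\end{itemize}
The next statement is a version of a classical result on contraction semigroups \cite{DS}.

\begin{prop}\label{prop:group}
The sets $\cC$ and $\cR$ are closed. Let $G$ be the set of limit points of $S(\tau)|_{\cC}$ as $\tau\to\infty$, for pointwise convergence. Then $G$ is a compact metrizable abelian group, which acts on $\cR$ by isometries. Its unit element $\Pi$ is a contractive retraction of $\cC$ onto $\cR$, and
\begin{equation}\label{eq:phase}
\lim_{\tau\to\infty}d\big(S(\tau)w,S(\tau)\Pi w\big)=0\qquad\text{for all }w\in\cC .
\end{equation}
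The curve $g_\tau:=\Pi S(\tau)$, $\tau\ge0$, is dense in $G$ and equidistributed for the Haar probability measure $dg$.
\end{prop}

Thus for $k\in\cR$ the motion $S(\tau)k=g_\tau k$ is almost periodic. For $w,k\in X$ we set
\[
q(w,k)=\int_Y\sgn(w-k)\big(A(y,w)-A(y,k)\big)\,dy,
\]
and for $w,k\in\cR$ we define the effective entropy flux
\[
Q(w,k)=\lim_{T\to\infty}\frac1T\int_0^Tq\big(S(\tau)w,S(\tau)k\big)\,d\tau=\int_Gq(gw,gk)\,dg .
\]
Functions of $(x,y)$ are regarded as $X$-valued functions of $x$, on which $S(\tau)$ and $\Pi$ act pointwise. The norm of $L^1(B_R\times Y)$ is denoted by $\|\cdot\|_R$.

\begin{defi}\label{def:limit}
Let $U_0:\R^N\to\cR$ be measurable. A \emph{solution of the limit problem} with initial data $U_0$ is a function $U\in C([0,\infty);L^1_\loc(\R^N\times Y))$ such that $U(0)=U_0$, $U(t,x)\in\cR$ almost everywhere, and
\begin{equation}\label{eq:limit}
\p_t\,d(U,k)+\dv_x\,Q(U,k)\le0\quad\text{in }\mathcal D'((0,\infty)\times\R^N),\qquad\text{for all }k\in\cR .
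\end{equation}
\end{defi}

\begin{thm}\label{thm:limit}
For every measurable $U_0:\R^N\to\cR$, the limit problem has a unique solution. Two solutions satisfy
\[
\|U(t)-U'(t)\|_R\le\|U_0-U_0'\|_{R+Lt}.
\]
If $U_0$ takes its values in $\cE$, then so does $U$.
\end{thm}

\subsection{Strong convergence}

We express convergence through the unfolding operator \cite{CDG},
\[
\Te v(x,y)=v\big(\e\lfloor x/\e\rfloor+\e y\big),\qquad x\in\R^N,\ y\in[0,1)^N\simeq Y .
\]
We call the initial data \emph{admissible}, with profile $u_0:\R^N\to X$, if
\[
u_1(x/\e)\le u_0^\e(x)\le u_2(x/\e)\qquad\text{and}\qquad\Te u_0^\e\to u_0\ \text{ in }L^1_\loc(\R^N\times Y).
\]
This includes $u_0^\e(x)=u_0(x,x/\e)$ when $u_0\in L^1_\loc(\R^N;C(Y))$ and $u_1\le u_0\le u_2$. Moreover, every measurable $u_0:\R^N\to X$ is the profile of some admissible data: choose $u_0^\e$ so that $\Te u_0^\e$ is the average of $u_0$ in $x$ over each cell $\e(j+[0,1)^N)$, $j\in\Z^N$.

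\begin{thm}\label{thm:conv}
Let $\ue$ be the entropy solution of \eqref{eq:main}, with admissible data of profile $u_0$.
\begin{enumerate}
\item Convergence: assume that $u_0(x)\in\cC$ for almost every $x$, and let $U$ be the solution of the limit problem with initial data $\Pi u_0$. Then, for all $T,R>0$,
\begin{equation}\label{eq:conv}
\lim_{\e\to0}\ \sup_{0\le t\le T}\Big\|\Te\ue(t)-S(t/\e)U(t)-\big[S(t/\e)u_0-S(t/\e)\Pi u_0\big]\Big\|_R=0 .
\end{equation}
The bracket is an initial layer: it tends to $0$ in $L^1_\loc(\R^N\times Y)$ as $t/\e\to\infty$.
\item Necessity: if $\Te\ue-S(t/\e)U\to0$ in $L^1_\loc((0,\infty)\times\R^N\times Y)$ for some measurable $U$ with values in $\cC$, then $u_0(x)\in\cC$ for almost every $x$.
\item Absence of fast time: $\Te\ue$ converges in $L^1_\loc((0,\infty)\times\R^N\times Y)$ if and only if $S(\tau)u_0(x)$ converges in $X$ as $\tau\to\infty$, for almost every $x$. The limit is then $U$, and it takes its values in $\cE$.
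\end{enumerate}
\end{thm}

We say that the flux is \emph{non-degenerate} if
\begin{equation}\label{eq:ND}
\text{for a.e.\ }y\text{ and all }\eta\in\R^N\setminus\{0\},\quad\xi\mapsto\eta\cdot A(y,\xi)\text{ is not constant on any nontrivial interval.}
\end{equation}
This is weaker than requiring, for almost every $y$, the genuine nonlinearity condition of \cite{LPT}.

\begin{thm}\label{thm:compact}
Assume that the flux is non-degenerate, or that $N=1$, or that $A$ does not depend on $y$. Then $\cC=X$. Consequently, \eqref{eq:conv} holds for all admissible data.
\end{thm}

\begin{rem}
Well-prepared data are those with $u_0(x)\in\cE$, so that each orbit is a single point. For them, \eqref{eq:conv} says that $\Te\ue(t)\to U(t)$ locally uniformly in time, whatever the flux. This recovers the convergence theorem of \cite{Dal}, without continuity of $u_0$ in $y$. Under the hypotheses of that theorem, $U$ is therefore the function $u$ constructed there.
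\end{rem}

\subsection{Re-preparation, and failure of homogenization}

We say that \emph{re-preparation holds} if $\Te\ue$ converges in $L^1_\loc((0,\infty)\times\R^N\times Y)$ for all admissible data.

\begin{thm}\label{thm:reprep}
\begin{enumerate}
\item Assume that $\cC=X$. Then re-preparation holds if and only if every time-periodic solution of \eqref{eq:cellevol} in $X$ is stationary.
\item Let $N\ge2$, and let $A_0\in C^\infty(\R;\R^N)$ be arbitrary. There is a smooth divergence-free field $b$ on $Y$ such that, for $A(y,\xi)=b(y)\xi+A_0(\xi)$, equation \eqref{eq:cellevol} has smooth, non-stationary, time-periodic solutions of arbitrarily small amplitude. Hence re-preparation fails between any constants $u_1<0<u_2$.
\item Let $A$ be non-degenerate with $\dv_yA=0$, and set $A^s(y,\xi)=\int_0^\xi e^{s\zeta}a(y,\zeta)\,d\zeta$. For all $s\in\R$ outside a countable set, re-preparation holds for the flux $A^s$ between any two constants.
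\end{enumerate}
\end{thm}

\begin{rem}
The conjecture in \cite{Dal} does not specify its nonlinearity assumption. The second point disproves it for every assumption which bears only on $\p_\xi^2A$ and is satisfied by some smooth flux independent of $y$. For example, with $A_0(\xi)=(\xi^2,\dots,\xi^{N+1})$ the vectors $\p^2_\xi A,\dots,\p_\xi^{N+1}A$ are everywhere independent. The third point shows that, among non-degenerate divergence-free fluxes, this failure is exceptional.
\end{rem}

When the orbits are not precompact, one could still hope that $\ue$ converges weakly, as it does for linear divergence-free fluxes. This is false.

\begin{thm}\label{thm:counter}
Let $N\ge7$. There exist $A\in C^\infty(Y\times\R;\R^N)$ with $\dv_yA=0$, and $u_0\in C_c^\infty(\R^N\times Y)$, such that the entropy solutions of \eqref{eq:main} with data $u_0(x,x/\e)$ do not converge in $\mathcal D'((0,\infty)\times\R^N)$ as $\e\to0$.
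\end{thm}

The paper is organized as follows. Section \ref{sec:cell} deals with the cell evolution. In Section \ref{sec:weak} we study the weak limits of $\one_{\xi<\ue}$, and in Section \ref{sec:unique} we deduce Theorems \ref{thm:limit} and \ref{thm:conv}. Theorems \ref{thm:compact}, \ref{thm:reprep} and \ref{thm:counter} are proved in Sections \ref{sec:compact}, \ref{sec:reprep} and \ref{sec:counter}. Section \ref{sec:remarks} contains some closing remarks.

\section{Recurrent states of the cell evolution}\label{sec:cell}

\subsection{Proof of Proposition \ref{prop:group}}

The argument applies to any continuous contraction semigroup on a complete separable metric space. We shall use this in Section \ref{sec:compact}.

By contraction, total boundedness of orbits passes to limits, so $\cC$ is closed. It is also invariant. Let $\Sigma$ be the pointwise closure of $\{S(\tau)|_\cC:\tau\ge0\}$. It is compact by Tychonoff's theorem. Its elements are contractions of a separable space, so $\Sigma$ is metrizable and composition is jointly continuous. Hence $\Sigma$ is a commutative semigroup, $G$ is a nonempty compact subset, and $\Sigma G\subset G$.

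Let $g=\lim S(\tau_n)$ and $g'=\lim S(\tau_n')$ belong to $G$. Passing to a subsequence of $(\tau'_n)$, we may assume that $\tau_n'-\tau_n\to\infty$. Any limit point $g''\in G$ of $S(\tau_n'-\tau_n)$ satisfies $g''g=g'$. Therefore $G$ is a group, and inversion is continuous by compactness. Its unit satisfies $\Pi^2=\Pi$. If $S(\tau_n)\to\Pi$ with $\tau_n\to\infty$, then $d(S(\tau_n)w,S(\tau_n)\Pi w)\to0$, and \eqref{eq:phase} follows by monotonicity.

Fixed points of $\Pi$ are recurrent. Conversely, a recurrent $w$ satisfies $w=gw$ for some $g\in G$, so $\Pi w=w$. Thus $\cR=\Pi(\cC)$ is the fixed point set of $\Pi$, and it is closed. Each $g\in G$ acts on $\cR$ as a contraction with a contractive inverse, that is, as an isometry.

Finally, $g_{\tau+\tau'}=g_\tau g_{\tau'}$, and $S(\tau_n)\to g\in G$ implies $g_{\tau_n}\to g$. This gives density. Any weak limit of $\frac1T\int_0^T\delta_{g_\tau}\,d\tau$ as $T\to\infty$ is invariant under all the $g_\tau$, hence under $G$, so it is the Haar measure. \qed

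\subsection{Averages of solutions}

Let $\Omega=\{(y,\xi):u_1(y)<\xi<u_2(y)\}$ and $H=L^2(\Omega)$. For $w\in X$ we set $\chi_w=\one_{\xi<w(y)}\in H$. These functions belong to the closed convex set
\[
\cK=\{f\in H:\ 0\le f\le1,\ f\text{ is nonincreasing in }\xi\}.
\]
The \emph{levels} $w_\lambda\in X$, $0<\lambda<1$, of $f\in\cK$ are defined by $\chi_{w_\lambda}=\one_{f>\lambda}$. They form the unique nonincreasing right-continuous family in $X$ such that $f=\int_0^1\chi_{w_\lambda}\,d\lambda$. Define
\[
D(f,f')=\int_\Omega(f+f'-2ff')\,dy\,d\xi .
\]
This expression is affine in each argument, and
\begin{gather}
d(w,k)=D(\chi_w,\chi_k),\qquad q(w,k)=\int_\Omega a\,(\chi_w+\chi_k-2\chi_w\chi_k),\label{eq:kinetic}\\
\|f-f'\|_H^2=D(f,f')-\tfrac12D(f,f)-\tfrac12D(f',f').\label{eq:polar}
\end{gather}
For $k\in\cR$, let $\hat k\in C(G;H)$ be the function $g\mapsto\chi_{gk}$. Let $\cP$ be the closed convex hull of $\{\hat k:k\in\cR\}$ in $L^2(G;H)$.

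We do not know in advance that $\Te\ue(t,x)$ remains close to $\cC$ for $t>0$. The following lemma replaces this information. It uses the Hilbert space structure obtained by evolving all the levels of a function together, an idea which appears in \cite{Bre}.

\begin{lem}\label{lem:levels}
Let $F:G\to\cK$ be measurable. Assume that, for every rational $\tau\ge0$ and every $k$ in a countable dense subset of $X$,
\begin{equation}\label{eq:fast}
D\big(F(g_\tau g),\chi_{S(\tau)k}\big)\le D\big(F(g),\chi_k\big)\qquad\text{for a.e.\ }g\in G .
\end{equation}
Then for every $\lambda\in(0,1)$ there is $k_\lambda\in\cR$ such that $\one_{F>\lambda}=\hat k_\lambda$ almost everywhere. In particular, $F\in\cP$.
\end{lem}

\begin{proof}
\emph{First step. The levels are solutions.} Fix a rational $\tau\ge0$. Outside a null set of $g$, inequality \eqref{eq:fast} holds for all $k\in X$, by continuity. Let $w_\lambda(g)$ be the levels of $F(g)$, and set $\tilde F(g)=\int_0^1\chi_{S(\tau)w_\lambda(g)}\,d\lambda$. Taking $k=w_\lambda(g)$ and integrating in $\lambda$, we get
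\[
D\big(F(g_\tau g),\tilde F(g)\big)\le D\big(F(g),F(g)\big).
\]
Since $S(\tau)$ preserves order and mean values, it preserves the distance between two ordered functions. Hence
\[
D\big(\tilde F(g),\tilde F(g)\big)=\int_0^1\!\!\int_0^1d\big(S(\tau)w_\lambda(g),S(\tau)w_\mu(g)\big)\,d\lambda\,d\mu=D\big(F(g),F(g)\big).
\]
By \eqref{eq:polar},
\[
\|F(g_\tau g)-\tilde F(g)\|_H^2\le\tfrac12D\big(F(g),F(g)\big)-\tfrac12D\big(F(g_\tau g),F(g_\tau g)\big).
\]
The right-hand side has zero integral over $G$. Thus $F(g_\tau g)=\tilde F(g)$ almost everywhere, and the uniqueness of levels gives
\begin{equation}\label{eq:equiv}
w_\lambda(g_\tau g)=S(\tau)w_\lambda(g)\qquad\text{for a.e.\ }g .
\end{equation}

\emph{Second step. The levels are recurrent.} Fix $\lambda$ and write $w=w_\lambda$. For $h\in G$, let $\delta_h(g)=d(w(hg),w(g))$. By \eqref{eq:equiv}, $\delta_h(g_\tau g)\le\delta_h(g)$ almost everywhere. Both sides have the same integral, so equality holds. The $g_\tau$ with $\tau$ rational are dense in $G$, and therefore $\delta_h$ is almost everywhere constant. It follows that
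\[
\|w(h\,\cdot)-w\|_{L^\infty(G;L^1(Y))}=\|w(h\,\cdot)-w\|_{L^1(G;L^1(Y))}\longrightarrow0\qquad\text{as }h\to\Pi .
\]
Hence the convolutions of $w$ with a continuous approximate identity converge to $w$ in $L^\infty$, and $w$ has a continuous representative. For this representative, \eqref{eq:equiv} holds for all $g$ and all $\tau\ge0$.

Put $k_\lambda=w(\Pi)$. Its orbit $S(\tau)k_\lambda=w(g_\tau)$ is precompact. Letting $S(\tau_n)\to g$, we find $gk_\lambda=w(g)$ for all $g\in G$. In particular $\Pi k_\lambda=k_\lambda$, so $k_\lambda\in\cR$. Finally, $F=\int_0^1\hat k_\lambda\,d\lambda\in\cP$.
\end{proof}

\section{Weak limits of the sequence $\ue$}\label{sec:weak}

Let the data be admissible, and let $\e\le1$. We set $\We(t,x)=\Te\ue(t,x,\cdot)\in X$.

\subsection{Comparison with the cell evolution}

For $k\in X$ and $s\ge0$, the function $[S((t-s)/\e)k](x/\e)$ is an entropy solution of the equation in \eqref{eq:main} for $t\ge s$. We compare it with $\ue$ by \eqref{eq:kato}, using a nonnegative test function $\varphi\in C_c^1(\R^N)$. By Poincar\'e's inequality, replacing $\varphi$ by its average on each cell costs at most $C\e\|\nabla\varphi\|_{L^1}$. Therefore
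\begin{equation}\label{eq:compare}
\int\varphi\,d\Big(\We(t),S\big(\tfrac{t-s}\e\big)k\Big)dx\le\int\varphi\,d\big(\We(s),k\big)\,dx+C(t-s+\e)\|\nabla\varphi\|_{L^1},
\end{equation}
where $C$ depends only on $N$, $L$, $u_1$ and $u_2$.

\begin{lem}\label{lem:slow}
Fix $T,R>0$, and set
\[
\omega_\e(h)=\sup_{\substack{0\le s\le t\le T\\ t-s\le h}}\Big\|\We(t)-S\big(\tfrac{t-s}\e\big)\We(s)\Big\|_R,\qquad\omega(h)=\limsup_{\e\to0}\omega_\e(h).
\]
Then $\omega(h)\to0$ as $h\to0$.
\end{lem}

\begin{proof}
Let $\sigma_\e(\delta)=\sup\{\|\We(t,\cdot+z)-\We(t)\|_R:\ t\le T,\ |z|\le\delta\}$. For $j\in\Z^N$, the translate $\ue(t,x+\e j)$ is again a solution. So \eqref{eq:kato} gives, with $R'=R+LT+2\sqrt N$,
\[
\|\We(t,\cdot+\e j)-\We(t)\|_R\le\|\We(0,\cdot+\e j)-\We(0)\|_{R'} .
\]
For any $x$ and $z$, we have $\We(t,x+z)=\We(t,x+\e j)$ for one of the $2^N$ vectors $j\in\lfloor z/\e\rfloor+\{0,1\}^N$. Since $\We(0)\to u_0$ in $L^1_\loc$,
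\[
\limsup_{\e\to0}\sigma_\e(\delta)\le2^N\sup_{|z|\le2\delta}\|u_0(\cdot+z)-u_0\|_{R'},
\]
and the right-hand side tends to $0$ with $\delta$.

Let $\rho_\delta$ be a standard mollifier supported in $B_\delta$. Apply \eqref{eq:compare} with $\varphi=\rho_\delta(\cdot-z)$ and $k=\We(s,z)$, and integrate over $z\in B_R$. The triangle inequality gives $\omega_\e(h)\le2\sigma_\e(\delta)+C_R(h+\e)/\delta$. We let $\e$, $h$ and $\delta$ tend to $0$, in this order.
\end{proof}

\subsection{Passage to the limit}

For $F,F'\in\cP$ we set
\[
\bD(F,F')=\int_{G\times\Omega}(F+F'-2FF'),\qquad\bQ(F,F')=\int_{G\times\Omega}a\,(F+F'-2FF').
\]
These forms are symmetric, continuous, and affine in each argument. They satisfy $|\bQ|\le L\bD$, as well as $\bD(\hat w,\hat k)=d(w,k)$ and $\bQ(\hat w,\hat k)=Q(w,k)$.

\begin{defi}\label{def:gen}
A \emph{generalized solution} with initial data $U_0:\R^N\to\cR$ is a measurable map $F:(0,\infty)\times\R^N\to\cP$ such that
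\begin{gather}
\p_t\bD(F,\hat k)+\dv_x\bQ(F,\hat k)\le0\quad\text{in }\mathcal D'((0,\infty)\times\R^N),\quad\text{for all }k\in\cR,\label{eq:gen}\\
\operatorname*{ess\,lim}_{t\to0}\int_{B_R}\bD\big(F(t,x),\hat U_0(x)\big)\,dx=0\quad\text{for all }R>0.\label{eq:geninit}
\end{gather}
\end{defi}

We now take a two-scale limit in the manner of \cite{All}, with the fast variable in $G$. For $\psi\in L^1((0,\infty);C(G))$,
\begin{equation}\label{eq:equid}
\int_0^\infty\psi(t,g_{t/\e})\,dt\longrightarrow\int_0^\infty\!\!\int_G\psi(t,g)\,dg\,dt .
\end{equation}
Indeed, this is equidistribution when $\psi=\one_{[0,T]}(t)\beta(g)$, and such functions span a dense subspace. The linear forms
\[
\Phi\longmapsto\iint\big\langle\chi_{\We(t,x)},\Phi(t,x,g_{t/\e})\big\rangle_H\,dt\,dx
\]
are uniformly bounded on the separable space $L^1((0,\infty)\times\R^N;C(G;H))$. Every sequence $\e\to0$ therefore has a subsequence along which they converge. By \eqref{eq:equid}, the limit is bounded by $|\Omega|^{1/2}\iiint\|\Phi\|_H\,dg\,dt\,dx$. Hence it is represented by a function $F\in L^\infty((0,\infty)\times\R^N\times G;H)$. Since $\cK$ is a countable intersection of closed half-spaces, $F$ takes its values in $\cK$.

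By \eqref{eq:kinetic}, if $V:(0,\infty)\times\R^N\to\cR$ is measurable and $\theta$ is bounded with bounded support, then along the subsequence
\begin{equation}\label{eq:pair}
\iint\theta\,d\big(\We,S(t/\e)V\big)\to\iint\theta\,\bD(F,\hat V),\qquad
\iint\theta\,q\big(\We,S(t/\e)V\big)\to\iint\theta\,\bQ(F,\hat V).
\end{equation}

\begin{prop}\label{prop:gen}
If $u_0(x)\in\cC$ almost everywhere, then $F$ is a generalized solution with initial data $U_0=\Pi u_0$.
\end{prop}

\begin{proof}
Fix $\tau\ge0$ and $k\in X$, and write \eqref{eq:compare} between the times $t$ and $t+\e\tau$. The error term is $O(\e)$. Multiply by $\theta(t)\beta(g_{t/\e})$, where $\theta\in C_c((0,\infty))$ and $\beta\in C(G)$ are nonnegative, and integrate in $t$. On the left-hand side we shift $t$ by $\e\tau$, which turns the weight into $\theta(t-\e\tau)\beta(g_\tau^{-1}g_{t/\e})$. In the limit, by invariance of the Haar measure,
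\[
\iiint\theta(t)\varphi(x)\beta(g)\Big[D\big(F(t,x,g_\tau g),\chi_{S(\tau)k}\big)-D\big(F(t,x,g),\chi_k\big)\Big]\,dg\,dx\,dt\le0 .
\]
Thus $F(t,x,\cdot)$ satisfies the hypothesis of Lemma \ref{lem:levels} for almost every $(t,x)$, and so belongs to $\cP$.

Next, let $k\in\cR$ and $0\le\phi\in\mathcal D((0,\infty)\times\R^N)$. We apply \eqref{eq:kato} to $\ue$ and $[S(t/\e)k](x/\e)$, and replace the derivatives of $\phi$ by their cell averages. This gives
\[
\iint d\big(\We,S(t/\e)k\big)\,\p_t\phi+q\big(\We,S(t/\e)k\big)\cdot\nabla_x\phi\ \ge-C_\phi\,\e ,
\]
and \eqref{eq:gen} follows from \eqref{eq:pair}.

Finally, for $0\le t\le h\le T$,
\begin{equation}\label{eq:layer}
\|\We(t)-S(t/\e)u_0\|_R\le\omega_\e(h)+\|\We(0)-u_0\|_R .
\end{equation}
By \eqref{eq:phase} and dominated convergence, $\|S(\tau)u_0-S(\tau)U_0\|_R\to0$ as $\tau\to\infty$. So \eqref{eq:pair}, with $V=U_0$, gives $\int_{B_R}\bD(F(t),\hat U_0)\,dx\le\omega(h)$ for almost every $t<h$. Lemma \ref{lem:slow} yields \eqref{eq:geninit}.
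\end{proof}

\section{Uniqueness for the limit problem and strong convergence}\label{sec:unique}

\subsection{Contraction and rigidity}

The next result is an analogue of DiPerna's theorem on measure-valued solutions \cite{DiP}. Its proof follows the regularization method of \cite{Per} and \cite[Section 3]{Dal}.

\begin{prop}\label{prop:rigid}
Every generalized solution has the form $F=\hat U$, with $U$ measurable and $\cR$-valued. Two generalized solutions $\hat U$, $\hat U'$ satisfy $\|U(t)-U'(t)\|_R\le\|U_0-U_0'\|_{R+Lt}$ for almost every $t$.
\end{prop}

\begin{proof}
Let $F,F'$ be generalized solutions, and let $F_\delta,F'_\delta$ be their mollifications in $(t,x)$, defined for $t>\delta$. These are smooth and $\cP$-valued. Since $\bD$ and $\bQ$ are continuous and affine in each argument, \eqref{eq:gen} implies that, at every point,
\[
\p_t\bD(F_\delta,P)+\dv_x\bQ(F_\delta,P)\le0\qquad\text{for every fixed }P\in\cP .
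\]
The same holds for $F'_\delta$. At a given point $(t,x)$, take $P=F'_\delta(t,x)$ in the first inequality and $P=F_\delta(t,x)$ in the second. By the product rule, their sum reads $\p_t\bD(F_\delta,F'_\delta)+\dv_x\bQ(F_\delta,F'_\delta)\le0$. Letting $\delta\to0$, we obtain
\[
\p_t\bD(F,F')+\dv_x\bQ(F,F')\le0 .
\]
For $f,f'\in[0,1]$ and $c\in\{0,1\}$, we have $f+f'-2ff'\le|f-c|+|f'-c|$. Also $\bD(F,\hat k)=\|F-\hat k\|_{L^1(G\times\Omega)}$. Hence
\[
\bD(F,F')\le\bD(F,\hat U_0)+d(U_0,U_0')+\bD(F',\hat U_0').
\]
We integrate the differential inequality over a cone, using $|\bQ|\le L\bD$ and \eqref{eq:geninit}. For almost every $t$, this gives
\begin{equation}\label{eq:cone}
\int_{B_R}\bD\big(F(t),F'(t)\big)\,dx\le\|U_0-U_0'\|_{R+Lt}.
\end{equation}

With $F'=F$, we find $\bD(F,F)=0$ almost everywhere. At such a point $(t,x)$, the continuous affine function $P\mapsto\bD(F,P)$ has infimum $0$ on $\cP$. Hence $\inf_{k\in\cR}\|F-\hat k\|_{L^1(G\times\Omega)}=0$. The map $k\mapsto\hat k$ is an isometry of the complete space $\cR$ into $L^1(G\times\Omega)$, so $F=\hat U$ with $U$ measurable. The contraction estimate is then \eqref{eq:cone}.
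\end{proof}

\subsection{Proof of Theorem \ref{thm:limit} and of the convergence}

Assume that $u_0(x)\in\cC$ almost everywhere, and put $U_0=\Pi u_0$. By Propositions \ref{prop:gen} and \ref{prop:rigid}, the limit $F=\hat U$ does not depend on the subsequence. Taking $V=U$ in \eqref{eq:pair}, we obtain for the whole family
\begin{equation}\label{eq:L1conv}
e_\e(t):=\|\We(t)-S(t/\e)U(t)\|_R\longrightarrow0\qquad\text{in }L^1(0,T).
\end{equation}
Since $S(t/\e)$ is an isometry of $\cR$, for $s\le t\le T$ with $t-s\le h$ we have
\[
\|U(t)-U(s)\|_R\le e_\e(t)+\omega_\e(h)+e_\e(s).
\]
Along a subsequence, $e_\e\to0$ almost everywhere. So $\|U(t)-U(s)\|_R\le\omega(h)$ for $s,t$ outside a null set. Thus $U$ has a representative in $C([0,\infty);L^1_\loc)$, and $U(0)=U_0$ by \eqref{eq:geninit}. It is a solution of the limit problem.

Every measurable $U_0:\R^N\to\cR$ is the profile of admissible data, so this proves existence in Theorem \ref{thm:limit}. If $U$ is any solution, then $\hat U$ is a generalized solution, so uniqueness and contraction follow from Proposition \ref{prop:rigid}. Since $d$ and $Q$ are $G$-invariant, $gU$ is the solution with data $gU_0$, for each $g\in G$. If $U_0$ is $\cE$-valued, uniqueness gives $g_\tau U=U$ for all $\tau$, so $U$ is $\cE$-valued. Theorem \ref{thm:limit} is proved.

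We turn to \eqref{eq:conv}. Let $\mu(h)$ be the modulus of continuity of $U$ on $[0,T]$ for $\|\cdot\|_R$. For $h\le t\le T$ and $t-h\le s\le t$, we have $e_\e(t)\le\omega_\e(h)+e_\e(s)+\mu(h)$. Averaging in $s$ and using \eqref{eq:L1conv}, we get
\[
\limsup_{\e\to0}\ \sup_{h\le t\le T}e_\e(t)\le\omega(h)+\mu(h).
\]
The bracket in \eqref{eq:conv} tends to $0$ uniformly on $[h,T]$. On $[0,h]$ we use instead \eqref{eq:layer} and the bound $\|S(t/\e)U(t)-S(t/\e)U_0\|_R\le\mu(h)$. So the upper limit of the supremum in \eqref{eq:conv} is at most $\omega(h)+\mu(h)$. Letting $h\to0$ proves the first point of Theorem \ref{thm:conv}.

\subsection{Proof of the converse statements}

Let $\mathcal A$ be either $\cC$ or $\cE$. For $w\in X$, set
\[
\rho_{\mathcal A}(w)=\inf_{k\in\mathcal A}\ \inf_{\tau\ge0}d\big(S(\tau)w,S(\tau)k\big).
\]
This function is $1$-Lipschitz. If $\rho_\cC(w)=0$, the orbit of $w$ is totally bounded. If $\rho_\cE(w)=0$, it is Cauchy as $\tau\to\infty$.

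Suppose that $\We-S(t/\e)U\to0$ in $L^1_\loc$ for some $\mathcal A$-valued $U$. Lemma \ref{lem:slow} and \eqref{eq:layer} hold for all admissible data. For $t\le h$ they give
\[
\int_{B_R}\rho_{\mathcal A}(u_0)\,dx\le\omega_\e(h)+\|\We(0)-u_0\|_R+\|\We(t)-S(t/\e)U(t)\|_R .
\]
Average over $t\in(h/2,h)$, and let $\e\to0$ and then $h\to0$. We find $\rho_{\mathcal A}(u_0)=0$ almost everywhere. With $\mathcal A=\cC$, this is the second point of Theorem \ref{thm:conv}.

For the third point, suppose that $\We\to u$ in $L^1_\loc$. For fixed $\tau$, we have $\We(t+\e\tau)-S(\tau)\We(t)\to0$ by Lemma \ref{lem:slow}, so $S(\tau)u=u$. Thus $u$ is $\cE$-valued, and the above argument applies with $\mathcal A=\cE$ and $U=u$. Conversely, if $S(\tau)u_0(x)$ converges, its limit is stationary and equals $\Pi u_0(x)$. Then $U$ is $\cE$-valued by Theorem \ref{thm:limit}, and \eqref{eq:L1conv} gives $\We\to U$. \qed

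\section{Compactness of the orbits}\label{sec:compact}

This section proves Theorem \ref{thm:compact}. If $A$ does not depend on $y$, the cell evolution commutes with translations. The $L^1$ modulus of continuity of $S(\tau)w$ is then nonincreasing in $\tau$, and the orbit is precompact. Two cases remain.

\subsection{Non-degenerate fluxes}

We use the following particular case of Panov's precompactness theorem \cite{Pan10}.

\medskip
\noindent\emph{Let $O\subset\R^n$ be open, and let $\Phi\in C^1(O\times\R;\R^n)$. Assume that for almost every $z\in O$ and all $\eta\neq0$, the function $\eta\cdot\Phi(z,\cdot)$ is not constant on any nontrivial interval. Let $(w_j)$ be bounded in $L^\infty(O)$, and assume that for each $p\in\R$ the sequence $\dv_z[\one_{w_j>p}(\Phi(z,w_j)-\Phi(z,p))]$ is precompact in $H^{-1}_\loc(O)$. Then $(w_j)$ is precompact in $L^1_\loc(O)$.}
\medskip

Let $w\in X$ and $1\le\tau_j\to\infty$. Put $w_j(s)=S(\tau_j+s)w$ for $-1<s<0$. Since
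\[
d(w_j(s),w_j(s'))\le d(S(|s-s'|)w,w),
\]
the $w_j$ are equicontinuous in $s$. Let $\ell$ be locally Lipschitz. Then $\ell(w_j)$ is approximated in $L^2_\loc$, uniformly in $j$, by its mollifications in $s$. For a fixed mollifier, their $s$-derivatives are bounded in $L^\infty$. Hence
\begin{equation}\label{eq:timecompact}
\p_s\ell(w_j)\text{ is precompact in }H^{-1}_\loc((-1,0)\times Y).
\end{equation}
By the entropy inequalities, the distributions
\[
\p_s(w_j-p)_++\dv_y\big[\one_{w_j>p}(A(y,w_j)-A(y,p))\big]
\]
are bounded above by $\|\dv_yA(\cdot,p)\|_\infty$. They are also bounded in $W^{-1,\infty}$. So they are locally bounded as measures, and precompact in $H^{-1}_\loc$ by Murat's lemma \cite{Mur}.

Choose $\beta\in C^1(\R)$ such that $\beta'$ is nowhere differentiable, and set $\Phi(s,y,\xi)=(\beta(\xi),A(y,\xi))$. If $\eta_0\ne0$, then $\eta_0\beta+\eta\cdot A(y,\cdot)$ is not constant on any interval, because $a(y,\cdot)$ is locally Lipschitz. If $\eta_0=0$ and $\eta\ne0$, the same holds by \eqref{eq:ND}. By \eqref{eq:timecompact}, we may replace $(w_j-p)_+$ above by $\one_{w_j>p}(\beta(w_j)-\beta(p))$ without losing precompactness. Panov's theorem therefore applies. Along a subsequence, $w_j(s)$ converges in $L^1(Y)$ for some $s<0$, and then so does $S(\tau_j)w=S(-s)w_j(s)$. \qed

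\subsection{Arbitrary fluxes in dimension one}

Let $X_m$ be the set of elements of $X$ with mean value $m$. For $v,w\in X_m$, let $d_*(v,w)$ be the oscillation $\max\psi-\min\psi$ of a primitive $\psi$ of $v-w$. Then $d_*\le d$, the space $(X_m,d_*)$ is compact by Ascoli's theorem, and $d$ is lower semicontinuous for $d_*$.

\emph{First step. Comparison of the two distances.} Let $v(\tau),w(\tau)$ be two solutions in $X_m$. There is a Lipschitz function $\psi$ on $[0,\infty)\times Y$ with $\p_y\psi=v-w$ and $\p_\tau\psi=A(y,w)-A(y,v)$. For $0\le\rho\in C^1(\R)$,
\[
|v-w|\,\p_\tau\rho(\psi)+\sgn(v-w)\big(A(y,v)-A(y,w)\big)\,\p_y\rho(\psi)=0\qquad\text{a.e.}
\]
Using $\rho(\psi)$ as a test function in \eqref{eq:kato}, with $\e=1$, we see that $\int_Y\rho(\psi)|\p_y\psi|\,dy$ is nonincreasing in $\tau$. By the area formula, this integral equals $\int_\R\rho(r)n_\tau(r)\,dr$, where $n_\tau(r)$ is the number of $y\in Y$ with $\psi(\tau,y)=r$. Hence $n_\tau\le n_0$ almost everywhere, and $n_0\in L^1(\R)$. The interval $I_\tau=\{n_\tau>0\}$ has length $d_*(v(\tau),w(\tau))$, and
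\[
|I_\tau|\le|I_0|,\qquad d(v(\tau),w(\tau))=\int_\R n_\tau\le\int_{I_\tau}n_0 .
\]
So $S(\tau)$ is a contraction for $d_*$, and $d_*(v(\tau),w(\tau))\to0$ implies $d(v(\tau),w(\tau))\to0$.

\emph{Second step. Conclusion.} Apply Proposition \ref{prop:group} to $(X_m,d_*)$, and call $G_*$ and $\Pi_*$ the resulting group and unit. Let $w\in X_m$ and $k=\Pi_*w$. By the first step, $d(S(\tau)w,S(\tau)k)\to0$. It thus suffices to show that $G_*k$ is compact for $d$.

By lower semicontinuity, the elements of $G_*$ are contractions for $d$. Since they form a group, they act on $(G_*k,d)$ by isometries. For $\delta>0$, the set $V_\delta=\{g\in G_*:d(gk,k)\le\delta\}$ is closed. As $(G_*k,d)$ is separable, countably many translates of $V_\delta$ cover $G_*$. By Baire's theorem $V_\delta$ has an interior point, so $V_{2\delta}\supset V_\delta V_\delta^{-1}$ is a neighborhood of the unit. Hence $g\mapsto gk$ is continuous for $d$, and $G_*k$ is compact. \qed

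\section{The question of re-preparation}\label{sec:reprep}

This section proves Theorem \ref{thm:reprep}.

\subsection{Reduction to time-periodic solutions}

Assume that $\cC=X$. By Theorem \ref{thm:conv} and \eqref{eq:phase}, re-preparation is equivalent to $\cR=\cE$. Time-periodic solutions are recurrent. It remains to construct a non-stationary time-periodic solution from any $k\in\cR\setminus\cE$.

The function $\hat k$ is not constant on $G$, so $\int_G\hat k\,\bar\gamma\,dg\ne0$ for some nontrivial character $\gamma$. We have $\gamma(g_\tau)=e^{i\nu\tau}$, with $\nu\neq0$ by density. Let $G_0=\ker\gamma$, with Haar probability measure $dh$, and set
\[
F(g)=\int_{G_0}\chi_{ghk}\,dh .
\]
This function is $G_0$-invariant. It is not constant, since it has the same Fourier coefficient at $\gamma$ as $\hat k$. It satisfies \eqref{eq:fast} because $S(\tau)$ is a contraction. Lemma \ref{lem:levels} provides states $k_\lambda\in\cR$, all fixed by $G_0$ and not all stationary. Since $g_{2\pi/|\nu|}\in G_0$, they are time-periodic. \qed

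\subsection{Persistent oscillations for strongly nonlinear fluxes}

We use a rigid rotation to prevent the formation of shocks. A related effect is known for rotating fluids \cite{LT}.

Write $y'=(y_1,y_2)$, and let $J$ be the rotation of angle $\pi/2$ in $\R^2$. Choose $\psi\in C^\infty(\T^2)$ equal to $|y'|^2/2$ for $|y'|\le1/4$, and set
\[
b(y)=\big(J\nabla\psi(y'),0,\dots,0\big)-A_0'(0).
\]
Let $\beta(\xi)\in\R^2$ consist of the first two components of $A_0'(\xi)-A_0'(0)$, and let $c=J\beta$, so that $c(0)=0$. For smooth functions $w(\tau,y')$ supported in $\{|y'|<1/4\}$, equation \eqref{eq:cellevol} becomes
\begin{equation}\label{eq:rot}
\p_\tau w+J\big(y'-c(w)\big)\cdot\nabla_{y'}w=0 .
\end{equation}
Take a nonzero smooth function $\varrho$ with $|\varrho|\le1$, supported in $\{|y'|<1/8,\ y_1>1/16\}$. Put
\[
\Theta(\tau,y',\xi)=\delta\,\varrho\big(c(\xi)+e^{-\tau J}(y'-c(\xi))\big).
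\]
For small $\delta>0$, we have $|\p_\xi\Theta|\le1/2$ when $|\xi|\le\delta$. The equation $w=\Theta(\tau,y',w)$ then defines a smooth function $w:\R\times\R^2\to[-\delta,\delta]$, which is $2\pi$-periodic in $\tau$. It solves \eqref{eq:rot}, because $\p_\tau\Theta+J(y'-c(\xi))\cdot\nabla_{y'}\Theta=0$.

Where $w\ne0$, we have $|y'|\le1/8+2|c(w)|<1/5$ if $\delta$ is small. So $w$ extends periodically in $y'$ to a smooth solution of \eqref{eq:cellevol}. Finally, $w(0)=\delta\varrho$ is supported in $\{y_1>0\}$, while $w(\pi)$ is supported in $\{y_1<0\}$ for small $\delta$. Hence $w$ is not stationary. \qed

\subsection{Re-preparation outside a countable set of parameters}

Each flux $A^s$ is divergence-free and non-degenerate. By Theorem \ref{thm:compact} and the first point, it suffices to show that only countably many $A^s$ admit a bounded, non-stationary, time-periodic solution $w$ of \eqref{eq:cellevol}.

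Let $w$ be such a solution. Since constants are solutions, for every $p\in\R$ the distribution
\[
\p_\tau(w-p)_++\dv_y\big[\one_{w>p}(A^s(y,w)-A^s(y,p))\big]
\]
is a nonpositive measure. Its mass over a period is zero, so it vanishes. Differentiating in $p$, we find that $f=\one_{\xi<w}$ satisfies $\p_\tau f+e^{s\xi}\dv_y(af)=0$. Since $w$ is not stationary, $f$ has a nonzero Fourier coefficient $\phi_s(y,\xi)$ in $\tau$, at some frequency $\nu_s\ne0$. This coefficient is bounded and vanishes for large $|\xi|$, so $\phi_s\in L^2(Y\times\R)$. For almost every $\xi$,
\[
\dv_y\big(a(\cdot,\xi)\phi_s(\cdot,\xi)\big)=-i\nu_se^{-s\xi}\phi_s(\cdot,\xi).
\]
The field $a(\cdot,\xi)$ is Lipschitz and divergence-free, so the operator on the left, with its maximal domain, is skew-adjoint in $L^2(Y)$. If $s\ne s'$, then $\nu_se^{-s\xi}\ne\nu_{s'}e^{-s'\xi}$ except for at most one $\xi$. Hence $\phi_s$ and $\phi_{s'}$ are orthogonal in $L^2(Y\times\R)$. This space is separable, which proves the claim. \qed

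\section{A flux for which homogenization fails}\label{sec:counter}

This section proves Theorem \ref{thm:counter}. A shock advances into an oscillating state, and its speed depends on whether a transverse nonlinear flux has time to average the oscillations. We arrange for the effective strength of that flux to tend to $0$ along one sequence of $\e$, and to $\infty$ along another.

\subsection{A model problem}

Fix a smooth convex function $h$ with $h=0$ on $(-\infty,0]$ and $h(1)=1$. Thus $0\le h(\xi)\le\xi_+$ on $[-1,1]$. Let
\[
\Lambda=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\Lambda\mathbf e=e^{-\kappa}\mathbf e,\quad\kappa>0,\quad|\mathbf e|=1 .
\]
The vector $\mathbf e$ has irrational slope. Let $E=\{z\in\T^2:0<z_1<1/2\}$. For a positive function $\lambda\in C^1([0,1])$, let $v[\lambda]$ be the entropy solution on $(0,1)\times\R\times\T^2$ of
\begin{equation}\label{eq:model}
\p_tv+\p_xh(v)+\lambda(t)\,\mathbf e\cdot\nabla_zh(v)=0,\qquad v(0,x,z)=\one_{x<0}-\one_{x>0}\one_E(z).
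\end{equation}
Set $\bar v[\lambda]=\int_{\T^2}v[\lambda]\,dz$ and $\Delta=\{(t,x):0<t<1,\ 2t/3<x<t\}$.

\begin{lem}\label{lem:model}
\begin{enumerate}
\item If $\lambda_n\to0$ locally uniformly on $(0,1]$, then $\int_\Delta\bar v[\lambda_n]\to0$.
\item If $1/\lambda_n\to0$ and $(1/\lambda_n)'\to0$ locally uniformly on $(0,1]$, then $\int_\Delta\bar v[\lambda_n]\to-|\Delta|/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $v_n=v[\lambda_n]$. The functions $1$ and $-\one_E$ are stationary solutions, and the speed of propagation in $x$ is at most $h'(1)$. Hence $-\one_E\le v_n\le1$, and $v_n$ coincides with its initial data for $|x|>h'(1)t$. By translation invariance and contraction, $v_n(t)$ is bounded in $BV_\loc(\R\times\T^2)$, uniformly in $n$ and $t$.

In the first case, the equation shows that $v_n$ is bounded in $BV_\loc((0,1)\times\R\times\T^2)$. Any strong limit point satisfies the entropy inequalities for $\p_tv+\p_xh(v)=0$, and coincides with the data for $|x|>h'(1)t$. So it is the entropy solution of this equation. For $z\notin E$ it is a shock from $1$ to $0$ with speed $1$. For $z\in E$ it is a shock from $1$ to $-1$ with speed $1/2$. Its average in $z$ vanishes on $\Delta$.

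In the second case, extract a subsequence such that $v_n\rightharpoonup v$ and $h(v_n)\rightharpoonup j$ weakly-$*$. Testing \eqref{eq:model} with $\phi/\lambda_n$, for $\phi\in\mathcal D((0,1)\times\R\times\T^2)$, gives $\mathbf e\cdot\nabla_zj=0$. As the slope of $\mathbf e$ is irrational, $j=j(t,x)$.

The entropy $\xi_-=\max(-\xi,0)$ has zero flux, so $\p_t(v_n)_-\le0$. Hence $(v_n)_-$ is bounded in $BV_\loc$ in all variables, and we may assume that it converges strongly to some $m$. The relations $h(v_n)(v_n)_-=0$ and $h(v_n)\le v_n+(v_n)_-$ pass to the limit:
\[
jm=0,\qquad j\le v+m,\qquad0\le j\le1 .
\]
Let $\bar v=\int_{\T^2}v\,dz$ and $\rho=\bar v+1/2\ge0$. At almost every point where $j(t,x)>0$, we have $m(t,x,\cdot)=0$, so $j\le\bar v$ and $j\le\frac23j+\frac13\le\frac23\rho$. Thus
\[
\p_t\rho+\p_xj=0,\qquad0\le j\le\tfrac23\rho,\qquad\rho(0,x)=0\text{ for }x>0 .
\]
The initial condition holds in the weak sense, because the average of \eqref{eq:model} in $z$ does not involve $\lambda_n$. Moreover, $\rho=0$ for $x>h'(1)t$. Test with $\zeta(x-2t/3)$, where $\zeta$ is smooth, nondecreasing, zero on $(-\infty,0]$ and positive elsewhere. We find that $\int\rho\,\zeta(x-2t/3)\,dx$ is nonincreasing and vanishes initially. So $\rho=0$ for $x>2t/3$, and $\bar v=-1/2$ on $\Delta$, whatever the subsequence.
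\end{proof}

\subsection{A cocycle with alternating sign}

The next construction is of Liouville type, in the tradition of \cite{Fur}.

\begin{lem}\label{lem:liouville}
There exist $\alpha\in\R^2$, $\varphi\in C^\infty(\T^2)$ and integers $T_n\to\infty$ with the following property. Let $\sigma(\tau,\theta)=\int_0^\tau\varphi(\theta+s\alpha)\,ds$. For almost every $\theta\in\T^2$, and all $n$ large enough depending on $\theta$,
\[
(-1)^n\sigma(\tau,\theta)\ge\sqrt{T_n}\qquad\text{for }T_n/n\le\tau\le T_n .
\]
\end{lem}

\begin{proof}
Choose $\vartheta_n\in C^\infty(\T)$ with zero mean, equal to $1$ outside an interval of length $2^{-n}$. We shall choose integers $q_n$, with $q_1=2$ and $q_{n+1}$ a multiple of $2q_n$, and numbers $c_n>0$. We then set
\[
\alpha=\Big(1,\sum_{j\ge1}\frac1{q_j}\Big),\qquad k_n=\Big(-\sum_{j\le n}\frac{q_n}{q_j},\,q_n\Big)\in\Z^2,\qquad\varphi(\theta)=\sum_{n\ge1}(-1)^nc_n\vartheta_n(k_n\cdot\theta).
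\]
Note that $q_n/q_{n+1}\le k_n\cdot\alpha\le2q_n/q_{n+1}$.

Let $T_0=1$. Suppose that $q_1,\dots,q_n$ are known, together with $c_j$ and $T_j$ for $j<n$. Put $C_n=\sum_{j<n}c_j\|\vartheta_j\|_\infty q_{j+1}$. Choose successively $c_n$, then $T_n>T_{n-1}$, then $q_{n+1}$, so that
\[
c_n\|\vartheta_n(k_n\cdot\theta)\|_{C^n(\T^2)}\le\frac{2^{-n}}{T_{n-1}},\qquad\frac{c_nT_n}n\ge\sqrt{T_n}+C_n+1,\qquad\frac{2q_nT_n}{q_{n+1}}\le2^{-n}.
\]
The first condition makes $\varphi$ smooth.

Let $\tau\le T_n$. The terms with $j<n$ contribute at most $C_n$ to $|\sigma(\tau,\theta)|$, since $\vartheta_j$ has zero mean and $k_j\cdot\alpha\ge1/q_{j+1}$. The terms with $j>n$ contribute at most $1$, by the first condition. By the third condition, for $\theta$ outside a set of measure at most $2^{1-n}$, we have $\vartheta_n(k_n\cdot(\theta+s\alpha))=1$ for all $s\in[0,T_n]$. For these $\theta$, $(-1)^n\sigma(\tau,\theta)\ge c_n\tau-C_n-1$. We conclude by the second condition and the Borel--Cantelli lemma.
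\end{proof}

\subsection{Construction of the flux}

It suffices to treat $N=7$, since passive variables can be added. Let $M$ be the quotient of $\T^2\times\R$ by the map $(z,s)\mapsto(\Lambda z,s-1)$. It is a closed orientable $3$-manifold, with fundamental domain $\T^2\times[0,1)$. The measure $dz\,ds$ and the vector fields $\p_s$ and $e^{\kappa s}\mathbf e\cdot\nabla_z$ descend to $M$, and both fields are divergence-free.

Every closed $3$-manifold embeds smoothly in $\R^5$; see \cite{Wall}, the orientable case being due to Hirsch. The normal bundle of $M$ is then an oriented plane bundle with zero Euler class \cite[\S11]{MS}, so it is trivial. Using polar coordinates in the normal planes and rescaling, we find an open subset of $(0,1)^5$ diffeomorphic to $M\times\T\times(-1,1)$. Taking the product with $\T$ gives an open subset of $\T^6$ diffeomorphic to $M\times\T^2\times(-1,1)$.

In these coordinates, the Lebesgue measure has a smooth positive density. We replace the last coordinate by the primitive $r$ of this density along that coordinate, starting from $0$. For some $r_0>0$, we obtain an open set
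\[
O\simeq M\times\T^2\times(-2r_0,2r_0)\subset\T^6
\]
on which the Lebesgue measure is $dz\,ds\,d\theta\,dr$. Let $O_0=\{|r|<r_0\}\subset O$, and take $\eta\in C_c^\infty((-2r_0,2r_0))$ equal to $1$ on $[-r_0,r_0]$. With $\alpha$ and $\varphi$ given by Lemma \ref{lem:liouville}, the fields
\[
b=\eta(r)\big(\alpha\cdot\nabla_\theta+\varphi(\theta)\,\p_s\big),\qquad V=\eta(r)\,e^{\kappa s}\,\mathbf e\cdot\nabla_z ,
\]
extended by zero, are smooth and divergence-free on $\T^6$. Writing $y=(y_1,y')\in\T\times\T^6$, we define
\[
A(y,\xi)=\big(h(\xi),\ \xi\,b(y')+h(\xi)\,V(y')\big).
\]
This flux is smooth, and $\dv_yA=0$.

\subsection{Proof of Theorem \ref{thm:counter}}

We begin with discontinuous data. Let $E^\sharp=\{(z,s,\theta,r)\in O_0:\ z\in E,\ 0\le s<1\}$ and
\[
u_0^\sharp(x,y)=\one_{x_1<0}-\one_{x_1>0}\one_{E^\sharp}(y').
\]
The corresponding solution is $\ue(t,x)=Z^\e(t,x_1,x'/\e)$, where $Z^\e$ is the entropy solution on $\R\times\T^6$ of
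\[
\p_tZ^\e+\p_{x_1}h(Z^\e)+\frac1\e\dv_{y'}\big(b\,Z^\e+V\,h(Z^\e)\big)=0 .
\]
Both fields are tangent to the level sets of $r$, so the equation can be solved separately in $O_0$ and in its complement. In the complement, $Z^\e=\one_{x_1<t}$.

In $O_0$, the flow of $b$ is
\[
\Psi_\tau(z,s,\theta,r)=\big(z,\ s+\sigma(\tau,\theta),\ \theta+\tau\alpha,\ r\big).
\]
It is smooth and preserves the measure, so composition with $\Psi_{t/\e}$ preserves the entropy inequalities. This composition removes $b$ and turns $V$ into $e^{\kappa(s+\sigma(t/\e,\theta))}\mathbf e\cdot\nabla_z$. The variables $s\in[0,1)$, $\theta$ and $r$ become parameters. By uniqueness,
\[
Z^\e\big(t,x_1,\Psi_{t/\e}(z,s,\theta,r)\big)=v[\lambda_{\e,s,\theta}](t,x_1,z),\qquad\lambda_{\e,s,\theta}(t)=\frac1\e\,e^{\kappa(s+\sigma(t/\e,\theta))}.
\]
Take $\e_n=1/T_n$. Since $T_n$ is an integer,
\[
I_n:=\int_{\Delta\times(0,1)^6}u^{\e_n}\,dt\,dx=(1-2r_0)|\Delta|+2r_0\int_{\T^2}\int_0^1\Big(\int_\Delta\bar v[\lambda_{\e_n,s,\theta}]\Big)\,ds\,d\theta .
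\]
Fix $s\in[0,1)$, and fix $\theta$ as in Lemma \ref{lem:liouville}. Write $\lambda_n=\lambda_{\e_n,s,\theta}$. For $n$ large and $1/n\le t\le1$,
\begin{align*}
\lambda_n&\le T_n\,e^{\kappa(1-\sqrt{T_n})}&&\text{if $n$ is odd},\\
\frac1{\lambda_n}+\Big|\Big(\frac1{\lambda_n}\Big)'\Big|&\le\big(1+\kappa\|\varphi\|_\infty\big)\,e^{-\kappa\sqrt{T_n}}&&\text{if $n$ is even}.
\end{align*}
By Lemma \ref{lem:model} and dominated convergence,
\[
I_{2n+1}-I_{2n}\longrightarrow r_0|\Delta|>0 .
\]

It remains to smooth the data. Let $B_R$ contain the domain of dependence of $\Delta\times(0,1)^6$ for solutions with values in $[-1,1]$. Approximate $\one_{x_1<0}$ and $\one_{x_1>0}$ in $L^1(B_R)$, and $\one_{E^\sharp}$ in $L^1(\T^6)$, by smooth compactly supported functions with values in $[0,1]$. This gives $u_0\in C_c^\infty(\R^7\times Y)$, with $|u_0|\le1$, for which
\[
\limsup_{\e\to0}\int_{B_R}\big|(u_0-u_0^\sharp)(x,x/\e)\big|\,dx\le r_0|\Delta|/4 .
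\]
By \eqref{eq:kato}, the solutions with data $u_0(x,x/\e)$ satisfy $\liminf(I_{2n+1}-I_{2n})\ge r_0|\Delta|/2$. They are bounded, so convergence in $\mathcal D'$ would imply weak-$*$ convergence, and hence convergence of $I_n$. This proves the theorem. \qed

\section{Closing remarks}\label{sec:remarks}

We have kept from \cite{Dal} the assumption that the data lie between two solutions of \eqref{eq:cell}. For bounded well-prepared data it is automatically satisfied. Indeed, truncate the flux for $|\xi|>\|u_0\|_\infty+1$, so that large constants become solutions. If $v$ and $w$ are stationary, then $S(\tau)\max(v,w)\ge\max(v,w)$, and equality holds because the means agree. Taking suprema over a countable dense subset of the range of $u_0$ therefore gives a stationary $u_2\ge u_0$ with $\|u_2\|_\infty\le\|u_0\|_\infty$. The function $u_1$ is obtained in the same way.

One case is not decided here. When $u_0(x)\notin\cC$ on a set of positive measure, which requires a degenerate flux and $N\ge2$, Theorem \ref{thm:conv} excludes an almost periodic profile but not a weak limit. Theorem \ref{thm:counter} shows that the weak limit can fail to exist for $N\ge7$. This threshold comes from the construction, and we do not know what happens for $2\le N\le6$.

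\end{document}
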